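\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\T{\mathcal T}
\newcommand\W{\mathcal W}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\one{\mathbf1}
\newcommand\Var{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Perfect determinantal measures and Hellinger affinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
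Olshanski attached a state on the gauge invariant CAR algebra to every
quasi-invariant measure on a discrete configuration space, and called the
measure perfect if that state is quasifree. His main theorem says that
discrete orthogonal polynomial ensembles and certain large-$N$ limits of them
are perfect.

We give a short proof of this theorem. The values of the state on matrix units
are Hellinger affinities. For an ensemble they are read off from the
Vandermonde determinant, and they pass to the limit because of the elementary
variance bound for linear statistics. The proof needs only weak convergence of
the ensembles to a measure with full support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Hellinger affinity} of two finite measures $\mu$ and $\nu$ on the
same space is
$$
H(\mu,\nu):=\int\sqrt{\frac{d\mu}{d\lambda}\,\frac{d\nu}{d\lambda}}\;d\lambda,
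$$
where $\lambda$ is any finite measure dominating both. It is the quantity
behind Kakutani's dichotomy for product measures \cite{Kakutani}. In general it
is not continuous under weak convergence. For example, let $\mu$ be the law of
a sequence of fair coins, and let $\nu_k$ be obtained by giving the $k$th coin
a fixed bias. Then $\nu_k\to\mu$, while $H(\mu,\nu_k)$ is a constant smaller
than $1$.

The main theorem of Olshanski's paper \cite{Ols} comes down to the fact that
this does not happen for certain measures built from orthogonal polynomial
ensembles. Our aim is to prove that fact, and with it the theorem, by a direct
argument.

\subsection{Determinantal measures and quasifree states}

Throughout, $\X$ is a finite or countable subset of $\R$ with finitely many
points between any two of its points. We write $\Om=\Om(\X)=\{0,1\}^\X$ for the
compact space of subsets $\om\subseteq\X$, and $\om(x)$ for the indicator of
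$x\in\om$. Let $\{e_x\}$ be the standard basis of $\ell^2(\X)$. An operator $K$
on $\ell^2(\X)$ with $0\le K\le1$ has the kernel $K(x,y):=(Ke_y,e_x)$. It
defines the \emph{determinantal measure} $M^K$ on $\Om$ by
$$
\EE_{M^K}[\om(x_1)\cdots\om(x_n)]=\det[K(x_i,x_j)]_{i,j=1}^n,
\qquad \text{$x_1,\dots,x_n$ distinct};
$$
see \cite{Lyons}.

Let $\A$ be the CAR algebra. It is generated by elements $a^+_x$ and
$a^-_x=(a^+_x)^*$, $x\in\X$, which anticommute except that
$a^+_xa^-_x+a^-_xa^+_x=1$. Let $\A^0$ be the unital $C^*$-subalgebra generated
by the products $a^+_xa^-_y$. The \emph{quasifree state} $\varphi[K]$ on $\A^0$
is determined by
\begin{equation}\label{eq:qf}
\varphi[K](a^+_{x_n}\cdots a^+_{x_1}a^-_{y_1}\cdots a^-_{y_n})
=\det[K(y_i,x_j)]_{i,j=1}^n.
\end{equation}

\subsection{Perfect measures}

A probability measure $M$ on $\Om$ is \emph{quasi-invariant} if it is
equivalent to its image ${}^s\!M$ under every permutation $s$ of $\X$ that
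moves finitely many points. Such permutations then act unitarily on
$L^2(\Om,M)$ by
$$
(\T(s)h)(\om):=h(s^{-1}\om)\sqrt{\frac{d\,{}^s\!M}{dM}(\om)}.
$$
Olshanski's representation $T[M]$ of $\A^0$ on $L^2(\Om,M)$ is characterized by
\begin{equation}\label{eq:T}
\begin{aligned}
T[M](a^+_xa^-_x)&=\om(x),\\
T[M](a^+_xa^-_y)&=\om(x)(1-\om(y))(-1)^{|\om\cap(x,y)|}\,\T(s_{x,y}),
\qquad x\ne y;
\end{aligned}
\end{equation}
see \cite[Proposition 4.4 and Remark 4.5]{Ols}. Here functions of $\om$ act by
multiplication, $s_{x,y}$ is the transposition, and $(x,y)$ is the set of
points strictly between $x$ and $y$. The existence of $T[M]$ is proved again
in Section \ref{sect2}. Put $\tau[M](A):=(T[M](A)\one,\one)$, where $\one$ is
the constant function.

\begin{definition}[\cite{Ols}]
$M$ is \emph{perfect} if it is quasi-invariant and $\tau[M]=\varphi[K]$ for
some $K$. In that case $M=M^K$, and $K(x,y)$ is called the \emph{canonical
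kernel} of $M$.
\end{definition}

\subsection{Olshanski's theorem}

Let $N\ge0$ be an integer, and let $W\ge0$ be a function on $\X$ such that the
functions $x^j\sqrt{W(x)}$, $0\le j<N$, belong to $\ell^2(\X)$ and are linearly
independent. Let $K_{N,W}$ be the orthogonal projection onto their span. The
\emph{orthogonal polynomial ensemble} $M_{N,W}$ is the probability measure on
$N$-point subsets of $\X$ given by
\begin{equation}\label{eq:ope}
M_{N,W}(\om)=\mathrm{const}\cdot\Delta(\om)^2\prod_{u\in\om}W(u),\qquad
\Delta(\om):=\prod_{u,v\in\om,\ u>v}(u-v).
\end{equation}
We allow $W$ to vanish, so that ensembles on subsets of $\X$ are included. For
limit transitions we assume, as in \cite{Ols}, that
\begin{equation}\label{eq:sum}
\sum_{x\in\X}\frac1{1+x^2}<\infty.
\end{equation}
Call a projection \emph{regular} if neither its range nor the orthogonal
complement of its range contains a nonzero finitely supported vector.

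\begin{theorem*}[{\cite[Theorems 5.1 and 8.1]{Ols}}]
{\rm(i)} If $W$ is strictly positive, then $M_{N,W}$ is perfect, with canonical
kernel $K_{N,W}(x,y)$.

{\rm(ii)} Assume \eqref{eq:sum}. Let $K$ be a regular projection whose kernel
is a pointwise limit of kernels of the form $K_{N,W}(x,y)$. Then $M^K$ is
perfect, with canonical kernel $K(x,y)$.
\end{theorem*}

In \cite{Ols}, part (ii) carries further conditions on the supports of the
weights. We will not need them.

\subsection{Earlier work}

In \cite{Ols}, part (i) is derived from the Strahov--Fyodorov formula for
averages of products of characteristic polynomials \cite{SF}. The proof of (ii)
identifies conditional measures with reduced subspaces, proves continuity of
the reduction, and expresses Radon--Nikod\'ym derivatives as regularized
multiplicative functionals, using \cite{Buf,BufOls}. The mean square roots of
these functionals are then computed by means of Hilbert--Carleman determinants.
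We know of no other proof of (ii). None of these tools is used below.

Two ideas are taken from Olshanski's proof. One is to reduce (ii) to the
convergence of integrals of square roots of densities. The other is that, for
an ensemble, these densities depend on $N$ and $W$ only through a constant
factor.

Our other ingredients also have precedents. The description of determinantal
measures by decomposable polyvectors is standard \cite{Lyons}. Fock
representations were used by Koshida \cite{Koshida} to prove that
quasi-invariant Schur measures are perfect, and Section \ref{sect3} is in the
same spirit. Centered linear statistics underlie Bufetov's regularization
\cite{Buf}. Osada and Shirai \cite{OS} used finite-particle approximation with
uniform variance bounds to study Palm measures of the Ginibre process.
Following a log-likelihood ratio under the sum of two measures is a device from
Le Cam's theory of experiments \cite{LY}.

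\subsection{Plan of the paper and summary of results}

Section \ref{sect2} expresses $\tau[M]$ through Hellinger affinities. Section
\ref{sect3} proves part (i). Section \ref{sect4} contains a continuity lemma for
linear statistics. In Section \ref{sect5} we prove that, under \eqref{eq:sum},
\emph{every weak limit of orthogonal polynomial ensembles that has full support
is perfect} (Theorem \ref{thm:limit}). Part (ii) follows (Corollary
\ref{cor:ols}).

The simplification in Section \ref{sect5} comes from never conditioning. The two
measures to be compared are pieces of one determinantal measure, so a single
variance bound controls the logarithm of their ratio under both. The
normalizing constant in that ratio is not computed: we let it converge in
$[-\infty,+\infty]$ and rule out the infinite values afterwards.

Section \ref{sect6} is not needed for the theorem. It recovers the examples of
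\cite{Ols}: the discrete sine, Hermite, Laguerre, and Jacobi measures.

\section{The state $\tau[M]$ on matrix units}\label{sect2}

From now on, $Z$ denotes a finite interval of $\X$, and $X,Y$ denote subsets of
$Z$ with $|X|=|Y|$.

\subsection{Matrix units}

The algebra $\A$ acts faithfully on the Fock space $\bigwedge\ell^2(\X)$, with
$a^+_x$ acting as $e_x\wedge\cdot$ (see \cite[\S5.2]{BR}). For a finite set
$\om=\{u_1>\dots>u_n\}$ put $a^+_\om:=a^+_{u_1}\cdots a^+_{u_n}$ and
$e_\om:=e_{u_1}\wedge\dots\wedge e_{u_n}$. The vectors $e_\om$ form an
orthonormal basis. Define
$$
E^Z_{XY}:=a^+_X\Bigl(\prod_{z\in Z}a^-_za^+_z\Bigr)(a^+_Y)^*.
$$
This word has equally many creation and annihilation operators, so it lies in
$\A^0$.

Let $U\subseteq\X\setminus Z$ be finite, with $m$ points to the right of $Z$.
Since $Z$ is an interval, $a^+_Xe_U=(-1)^{m|X|}e_{X\cup U}$. The sign is the
same for $Y$, and the product over $z$ projects onto configurations that miss
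$Z$. Therefore
\begin{equation}\label{eq:unit}
E^Z_{XY}\,e_\om=\begin{cases}e_{X\cup(\om\setminus Z)},&\om\cap Z=Y,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Thus, for fixed $Z$, the $E^Z_{XY}$ are matrix units spanning a
finite-dimensional $C^*$-algebra $\A^0(Z)$. For an interval $Z'\supseteq Z$ and
distinct $x,y\in Z$, formula \eqref{eq:unit} also gives
\begin{gather}
E^Z_{XY}=\sum_{U\subseteq Z'\setminus Z}E^{Z'}_{X\cup U,\,Y\cup U},
\label{eq:compat}\\
a^+_xa^-_x=\sum_{X\ni x}E^Z_{XX},\qquad
a^+_xa^-_y=\sum_{U\subseteq Z\setminus\{x,y\}}(-1)^{|U\cap(x,y)|}
E^Z_{U\cup\{x\},\,U\cup\{y\}}.\label{eq:gen}
\end{gather}
So the algebras $\A^0(Z)$ increase with $Z$. Their union contains all
polynomials in the $a^+_xa^-_y$ and is dense in $\A^0$.

\subsection{A formula for the state}

For a probability measure $M$ on $\Om$, define a finite measure $M_X$ on
$\Om(\X\setminus Z)$ by
$$
M_X(B):=M\{\om:\ \om\cap Z=X,\ \om\setminus Z\in B\}.
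$$
It is not normalized, and its dependence on $Z$ is left implicit.

\begin{proposition}\label{prop:tau}
$M$ is quasi-invariant if and only if $M_X$ and $M_Y$ are equivalent for all
$Z,X,Y$. In that case the representation \eqref{eq:T} exists, and
$$
\tau[M](E^Z_{XY})=H(M_X,M_Y).
$$
\end{proposition}

\begin{proof}
Every permutation in question is a permutation of some $Z$. If $s$ permutes $Z$
and $s(Y)=X$, then $({}^s\!M)_X=M_Y$. This proves the first claim.

Let $M$ be quasi-invariant, and write
$L^2(\Om,M)=\bigoplus_{X\subseteq Z}L^2(M_X)$. Let $V^Z_{XY}$ map $L^2(M_Y)$
onto $L^2(M_X)$ by $h\mapsto h\sqrt{dM_Y/dM_X}$, and let it vanish on the other
summands. By the chain rule, these operators satisfy the relations of matrix
units. Moreover,
$$
V^Z_{XY}=\one_{\{\om\cap Z=X\}}\,\T(s)\qquad
\text{for any permutation $s$ of $Z$ with $s(Y)=X$},
$$
so they also satisfy \eqref{eq:compat}. Hence $E^Z_{XY}\mapsto V^Z_{XY}$ defines
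compatible representations of the algebras $\A^0(Z)$, and therefore a
representation of $\A^0$. By \eqref{eq:gen} it satisfies \eqref{eq:T}. Finally,
$(V^Z_{XY}\one,\one)=\int\sqrt{dM_Y/dM_X}\,dM_X=H(M_X,M_Y)$.
\end{proof}

\section{Discrete orthogonal polynomial ensembles}\label{sect3}

\begin{proposition}\label{prop:ope}
Let $M=M_{N,W}$ and $K=K_{N,W}$. Then $M=M^K$, and for all $Z,X,Y$
$$
\varphi[K](E^Z_{XY})=H(M_X,M_Y).
$$
\end{proposition}

\begin{proof}
By the Vandermonde formula, the coefficient of $e_\om$ in the polyvector
$$
x^{N-1}\sqrt W\wedge\dots\wedge x\sqrt W\wedge\sqrt W
$$
is $\Delta(\om)\prod_{u\in\om}\sqrt{W(u)}$, which is nonnegative. After
normalization we get
$$
F:=\sum_\om\sqrt{M(\om)}\,e_\om=f_1\wedge\dots\wedge f_N,
$$
where $f_1,\dots,f_N$ is a suitable real orthonormal basis of the range of $K$.

The vector state of $F$ is $\varphi[K]$. Indeed,
$$
a^-_{y_1}\cdots a^-_{y_n}F=\sum_{J\subseteq\{1,\dots,N\},\ |J|=n}
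\pm\det[f_j(y_i)]_{1\le i\le n,\ j\in J}\ \bigwedge_{j\notin J}f_j,
$$
with signs depending only on $J$. By the Cauchy--Binet formula, the inner
product of this vector with $a^-_{x_1}\cdots a^-_{x_n}F$ is $\det[K(y_i,x_j)]$,
which is \eqref{eq:qf}. Taking $y_i=x_i$ gives $M=M^K$. By \eqref{eq:unit},
$$
\varphi[K](E^Z_{XY})=(E^Z_{XY}F,F)
=\sum_{U\subseteq\X\setminus Z}\sqrt{M(X\cup U)M(Y\cup U)}=H(M_X,M_Y),
$$
where $U$ runs over finite sets.
\end{proof}

\begin{theorem}\label{thm:ope}
If $W$ is strictly positive, then $M_{N,W}$ is perfect, with canonical kernel
$K_{N,W}(x,y)$.
\end{theorem}

\begin{proof}
The measure is carried by the $N$-point sets and charges each of them, so it is
quasi-invariant. By Propositions \ref{prop:tau} and \ref{prop:ope}, the states
$\tau[M_{N,W}]$ and $\varphi[K_{N,W}]$ agree on all matrix units.
\end{proof}

\section{Linear statistics}\label{sect4}

Let $M=M^K$, where $K$ is a projection, and let $h$ be a finitely supported real
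function on $\X$. Then
\begin{equation}\label{eq:var}
\Var_M\sum_uh(u)\om(u)\le\sum_uh(u)^2.
\end{equation}
Indeed, the variance equals
$\sum_uh(u)^2K(u,u)-\sum_{u,v}h(u)h(v)|K(u,v)|^2$. Here $K(u,u)\le1$, and the
double sum is the squared Hilbert--Schmidt norm of $KhK$. The statistic in
\eqref{eq:var} is continuous on $\Om$, so the inequality also holds for any
weak limit of such measures.

Fix a real function $g\in\ell^2(\X)$. For a measure $M$ satisfying
\eqref{eq:var} and a finite set $\La\subseteq\X$, put
$$
S^M_\La(\om):=\sum_{u\in\La}g(u)\bigl(\om(u)-\EE_M\,\om(u)\bigr).
$$
By \eqref{eq:var}, as $\La$ increases to $\X$ these functions converge in
$L^2(\Om,M)$ to a function $S^M$, and
\begin{equation}\label{eq:tail}
\EE_M|S^M-S^M_\La|\le\varepsilon_\La
:=\Bigl(\sum_{u\notin\La}g(u)^2\Bigr)^{1/2}.
\end{equation}
The bound does not depend on $M$.

\begin{lemma}\label{lem:key}
Let $M_k\to M$ weakly, where the $M_k$ satisfy \eqref{eq:var}, and let real
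numbers $c_k$ converge to $c\in[-\infty,+\infty]$. Let $f\in C(\Om)$, and let
$\Phi$ be a continuous real function on $[-\infty,+\infty]$ that is
$1$-Lipschitz on $\R$. Then
$$
\EE_{M_k}\bigl[f\,\Phi(c_k+S^{M_k})\bigr]\longrightarrow
\EE_M\bigl[f\,\Phi(c+S^M)\bigr].
$$
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, replacing $S^{M_k}$ and $S^M$ with $S^{M_k}_\La$ and
$S^M_\La$ changes each side by at most $\varepsilon_\La\sup|f|$. (If $c$ is
infinite, the right-hand side does not change.) For fixed $\La$, the functions
$f\,\Phi(c_k+S^{M_k}_\La)$ converge uniformly on $\Om$ to the continuous
function $f\,\Phi(c+S^M_\La)$. So the claim holds after the replacement. It
remains to let $\La$ increase to $\X$.
\end{proof}

\section{Weak limits of orthogonal polynomial ensembles}\label{sect5}

A measure $M$ on $\Om$ has \emph{full support} if $M\{\om\cap Z=X\}>0$ for all
$Z$ and all $X\subseteq Z$.

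\begin{theorem}\label{thm:limit}
Assume \eqref{eq:sum}. Let $M_k=M_{N_k,W_k}$ be orthogonal polynomial ensembles
on $\X$ that converge weakly to a measure $M$ with full support. Then $M$ is
perfect, and the kernels of the projections $K_k:=K_{N_k,W_k}$ converge
pointwise to its canonical kernel.
\end{theorem}

\begin{proof}
Fix $Z,X,Y$, and write $M_{k,X}$ for $(M_k)_X$. In the first two steps we show
that
\begin{equation}\label{eq:goal}
\text{$M_X$ and $M_Y$ are equivalent,}\qquad
H(M_{k,X},M_{k,Y})\to H(M_X,M_Y).
\end{equation}

\emph{Step} 1 (The density before the limit). Set $g:=0$ on $Z$ and
$$
g(u):=2\sum_{y\in Y}\log|u-y|-2\sum_{x\in X}\log|u-x|,
\qquad u\in\X\setminus Z.
$$
Since $|X|=|Y|$, we have $g(u)=O(1/|u|)$ at infinity. By \eqref{eq:sum}, bounded
subsets of $\X$ are finite and $g\in\ell^2(\X)$. The measures $M_k$ satisfy
\eqref{eq:var} because $M_k=M^{K_k}$, so $S^{M_k}$ and $S^M$ are defined. As $g$
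vanishes on $Z$, we may choose them to be real-valued Borel functions of
$\om\setminus Z$.

The measure $M$ charges the event $\om\supseteq Z$. Hence so does $M_k$ for
large $k$, and then $W_k>0$ on $Z$. For such $k$, formula \eqref{eq:ope} gives
$$
M_k(Y\cup U)=C_k\exp\Bigl(\sum_{u\in U}g(u)\Bigr)M_k(X\cup U)
$$
for all finite $U\subseteq\X\setminus Z$, with a constant $C_k>0$. Under $M_k$
there are only $N_k$ particles, and $g$ is bounded, so $S^{M_k}$ differs from
$\sum_{u\in\om}g(u)$ by a constant. Thus, for some $c_k\in\R$,
$$
M_{k,Y}=e^{R_k}M_{k,X},\qquad R_k:=c_k+S^{M_k}.
$$
Introduce the functions
$$
\sigma(t):=\frac{e^t}{1+e^t},\qquad
\psi(t):=\sqrt{\sigma(t)(1-\sigma(t))}=\frac1{2\cosh(t/2)}.
$$
Both are admissible as $\Phi$ in Lemma \ref{lem:key}. In terms of
$\nu_k:=M_{k,X}+M_{k,Y}$ we have
\begin{equation}\label{eq:prelimit}
M_{k,Y}=\sigma(R_k)\,\nu_k,\qquad H(M_{k,X},M_{k,Y})=\int\psi(R_k)\,d\nu_k.
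\end{equation}

\emph{Step} 2 (Passage to the limit). Every subsequence of $(c_k)$ has a further
subsequence that converges in $[-\infty,+\infty]$. So in proving
\eqref{eq:goal} we may assume that $c_k\to c$. Put $R:=c+S^M$ and
$\nu:=M_X+M_Y$. For $f\in C(\Om(\X\setminus Z))$, apply Lemma \ref{lem:key} to
the continuous function
$f(\om\setminus Z)(\one_{\{\om\cap Z=X\}}+\one_{\{\om\cap Z=Y\}})$. This gives
\begin{equation}\label{eq:conv}
\int f\,\Phi(R_k)\,d\nu_k\longrightarrow\int f\,\Phi(R)\,d\nu,
\qquad \Phi=\sigma,\ \psi.
\end{equation}
For $\Phi=\sigma$ the left-hand side is $\int f\,dM_{k,Y}$, which tends to
$\int f\,dM_Y$. Therefore
\begin{equation}\label{eq:density}
M_Y=\sigma(R)\,\nu,\qquad M_X=(1-\sigma(R))\,\nu.
\end{equation}
If $c$ were infinite, one of these measures would be zero, contrary to full
support. So $c$ is finite, $0<\sigma(R)<1$, and $M_X$ and $M_Y$ are equivalent.
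Also, \eqref{eq:density} shows that $H(M_X,M_Y)=\int\psi(R)\,d\nu$. Now
\eqref{eq:prelimit} and \eqref{eq:conv}, with $\Phi=\psi$ and $f=1$, give the
convergence in \eqref{eq:goal}.

\emph{Step} 3 (The state). By \eqref{eq:goal} and Propositions \ref{prop:tau}
and \ref{prop:ope}, the measure $M$ is quasi-invariant and
$\varphi[K_k](A)\to\tau[M](A)$ for every matrix unit $A$. The same then holds
for every polynomial $A$ in the $a^+_xa^-_y$. Taking $A=a^+_xa^-_y$, we see that
the kernels of $K_k$ converge pointwise. Since $0\le K_k\le1$, the limit is the
kernel of an operator $K$ with $0\le K\le1$. Passing to the limit in
\eqref{eq:qf} gives $\tau[M]=\varphi[K]$.
\end{proof}

To obtain part (ii) of Olshanski's theorem, we only have to relate regularity to
full support.

\begin{lemma}\label{lem:support}
If $K$ is a regular projection, then $M^K$ has full support.
\end{lemma}

\begin{proof}
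Let $X\subseteq Z$, and let $K_Z$ be the $Z\times Z$ block of $K$. Expanding the
product gives
$$
\pm M^K\{\om\cap Z=X\}
=\EE_{M^K}\prod_{x\in X}\om(x)\prod_{z\in Z\setminus X}(\om(z)-1)
=\det(K_Z-\one_{Z\setminus X}).
$$
Let $v+w$ be a null vector of this matrix, with $v$ supported on $X$ and $w$ on
$Z\setminus X$. Then $Kv-(1-K)w$ vanishes on $Z$. Since $(v,w)=0$, we get
$$
0=\operatorname{Re}\,\bigl(Kv-(1-K)w,\ v-w\bigr)=\|Kv\|^2+\|(1-K)w\|^2.
$$
By regularity $v=w=0$, so the determinant is nonzero.
\end{proof}

\begin{corollary}\label{cor:ols}
Assume \eqref{eq:sum}. Let $K$ be a regular projection whose kernel is a
pointwise limit of kernels of the form $K_{N,W}(x,y)$. Then $M^K$ is
quasi-invariant and $\tau[M^K]=\varphi[K]$.
\end{corollary}

\begin{proof}
The correlation functions of the ensembles converge to those of $M^K$, so the
ensembles converge weakly to $M^K$. Apply Lemma \ref{lem:support} and Theorem
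\ref{thm:limit}.
\end{proof}

\section{Examples and remarks}\label{sect6}

We finish with the examples of \cite[Theorems 8.2 and 8.3]{Ols}.

\subsection{The discrete sine measure}

For $0<\theta<\pi$, let $K_\theta$ be the projection on $\ell^2(\Z)$ that the
Fourier transform turns into multiplication by the indicator of the arc
$(-\theta,\theta)$. Its kernel is $\sin(\theta(x-y))/(\pi(x-y))$.

\begin{theorem}
$M^{K_\theta}$ is perfect, with canonical kernel $K_\theta(x,y)$.
\end{theorem}

\begin{proof}
A nonzero trigonometric polynomial cannot vanish on an arc, so $K_\theta$ is
regular. To approximate it we use the spectral projection method of
\cite{BO07}. On $\{-k,\dots,k\}$, consider the weight $W_k(x)=\binom{2k}{k+x}$
and the symmetric tridiagonal matrix $J_k$ with zero diagonal and
$J_k(x,x+1)=k^{-1}\sqrt{(k-x)(k+x+1)}$. The operator $W_k^{-1/2}J_kW_k^{1/2}$
acts by
$$
p(x)\mapsto k^{-1}\bigl((k-x)p(x+1)+(k+x)p(x-1)\bigr).
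$$
It sends $x^n$ to $(2-2n/k)x^n$ plus lower terms. Hence $\|J_k\|=2$, and the
spectral projection of $J_k$ for the interval $(2\cos\theta,3)$ has the form
$K_{N_k,W_k}$.

Extended by zero to $\ell^2(\Z)$, the $J_k$ converge strongly to the operator
$(Jf)(x)=f(x+1)+f(x-1)$, which has no eigenvalues. Strong convergence of
uniformly bounded selfadjoint operators implies strong convergence of their
spectral projections for an interval whose endpoints are not eigenvalues of the
limit \cite[Theorem VIII.24]{RS}. The spectral projection of $J$ for
$(2\cos\theta,3)$ is $K_\theta$. So the kernels converge pointwise, and
Corollary \ref{cor:ols} applies.
\end{proof}

\subsection{The discrete Hermite, Laguerre, and Jacobi measures}

Let $\W$ be the Hermite, Laguerre, or Jacobi weight measure. Let $P_0,P_1,\dots$
be its orthonormal polynomials, with positive leading coefficients, and let $r$
be an interior point of its support. The formulas
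$$
K^+_r(x,y):=\int_{t>r}P_x(t)P_y(t)\,\W(dt),\qquad K^-_r:=1-K^+_r
$$
define projections on $\ell^2(\Z_{\ge0})$. The corresponding determinantal
measures $M^+_r$ and $M^-_r$ are exchanged by taking complements of
configurations. We use two published results.

\smallskip

(a) \cite[Theorems 6.1, 6.2, and 6.6]{BO17}. In the Hermite, Laguerre, and
Jacobi cases respectively, the measures $M^+_r$, $M^-_r$, and $M^+_r$ are weak
limits of Charlier, Meixner, and Racah ensembles. The first two are orthogonal
polynomial ensembles on $\Z_{\ge0}$. The Racah ensembles are orthogonal
polynomial ensembles on the image of $\Z_{\ge0}$ under the increasing map
$x\mapsto x(x+a+b+1)$, where $a,b>-1$ are the Jacobi parameters.

(b) \cite{Stevens}. Two real symmetric kernels with the same principal minors
differ by a factor $\epsilon(x)\epsilon(y)$, where $\epsilon$ takes the values
$\pm1$.

\begin{theorem}\label{thm:hlj}
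In all three cases $M^+_r$ and $M^-_r$ are perfect. Their canonical kernels are
$K^+_r(x,y)$ and $(-1)^{x-y}K^-_r(x,y)$, respectively.
\end{theorem}

\begin{proof}
\emph{Step} 1 (Perfectness). A nonzero polynomial cannot vanish on an interval,
so the projections $K^\pm_r$ are regular and both measures have full support.
The sets in (a) satisfy \eqref{eq:sum}. By Theorem \ref{thm:limit}, it is enough
to check that the complementary measures are also weak limits of ensembles.

We use the duality of \cite{Bor}. Let $M_k$ be the ensembles in (a). Cutting
$W_k$ off outside a large finite set changes $M_k$ arbitrarily little in total
variation, so we may assume that $W_k$ has finite support $\X_k$. If
$\X_k=\om\sqcup\om'$, then
$$
\Delta(\om)=\Delta(\X_k)\,\Delta(\om')\prod_{u\in\om'}\
\prod_{v\in\X_k\setminus\{u\}}|u-v|^{-1}.
$$
Thus the law of $\om'$ under $M_k$ is the ensemble on $\X_k$ with weight
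$W_k(u)^{-1}\prod_{v\ne u}(u-v)^{-2}$. By full support of the limit, each point
lies in $\X_k$ for large $k$. So these ensembles converge to the complementary
measure.

\emph{Step} 2 (The kernels). By Theorem \ref{thm:limit}, the canonical kernels
are real and symmetric. Their entries at $(x,x+1)$ are nonnegative, because by
\eqref{eq:gen} and Proposition \ref{prop:tau} they are Hellinger affinities.
Both kernels in the statement take the value $K^+_r(x,x+1)$ at $(x,x+1)$. If
this value is positive for every $x$, then the function $\epsilon$ in (b) is
constant, and the proof is complete.

Put $C(s,t):=\sum_{j\le x}P_j(s)P_j(t)$. The Christoffel--Darboux formula reads
$$
(t-s)C(s,t)=\beta\bigl(P_{x+1}(t)P_x(s)-P_x(t)P_{x+1}(s)\bigr),\qquad \beta>0.
$$
Multiply by $C(s,t)$ and integrate over $s\in\R$ and $t>r$. On the left, the
region $s,t>r$ contributes nothing, by antisymmetry. Hence
\[
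\beta K^+_r(x,x+1)=\iint_{s<r<t}(t-s)\,C(s,t)^2\,\W(ds)\W(dt)>0.\qedhere
\]
\end{proof}

\begin{remark}
In the Laguerre case, \cite[Theorem 8.2]{Ols} attaches the factor $(-1)^{x-y}$
to $K^+_r$ instead of $K^-_r$. That form is the correct one when the $n$th
Laguerre polynomial has a leading coefficient of the customary sign $(-1)^n$.
With positive leading coefficients, Step 2 shows that the signs are as in
Theorem \ref{thm:hlj}.
\end{remark}

\end{document}
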